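\documentclass[12pt, leqno]{amsart}

\usepackage{mathrsfs,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ess}{\mathscr{E}_A}
\newcommand{\discs}{\mathscr{D}_A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Analytic Discs, Essential Sets, and Hulls]{Analytic Discs, Essential Sets, and Hulls in the Real-Analytic Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a uniform algebra generated by real-analytic functions on its maximal ideal space $K\subset\R^n$. We show that if $K$ is subanalytic, then the essential set of $A$ is the closure of the union of the analytic discs in $K$. For arbitrary $K$, the essential set lies in the hull of the set of points at which $K$ is not a real-analytic variety; thus on a compact variety $A$ is always $C(K)$. These results strengthen a theorem of Izzo. The hypothesis on the maximal ideal space cannot be removed: there is a real-analytic totally real torus in $\C^3$ whose polynomial hull is nontrivial but contains no analytic disc.
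\end{abstract}

\maketitle

\section{Introduction}

A \emph{uniform algebra} on a compact Hausdorff space $X$ is a uniformly closed algebra of continuous complex functions on $X$ that includes the constants and separates points. The simplest reason for such an algebra to differ from the algebra $C(X)$ of all continuous functions is that its members are holomorphic on some disc in its maximal ideal space. Since Stolzenberg's example \cite{stolz63} it has been known that this is not the only possible reason. Izzo \cite{izzo19} showed that it is the only one when the algebra is generated by real-analytic functions on a suitable piece of a real-analytic variety and that piece is the whole maximal ideal space. In this paper we weaken the hypothesis on the underlying set, determine where the discs lie, and show that the hypothesis on the maximal ideal space is indispensable. Our results are as follows.

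\begin{theorem}\label{sub}
Let $K$ be a compact subanalytic subset of $\R^n$. Let $A$ be a uniform algebra on $K$ that is generated by functions real-analytic on $K$ and has maximal ideal space $K$. Then the essential set of $A$ is the closure of the union of the analytic discs in $K$. It is also the closure of a finite union of subanalytic real-analytic manifolds, each foliated by complex manifolds of positive dimension on which the functions in $A$ are holomorphic. In particular, $A=C(K)$ unless $K$ contains an analytic disc.
\end{theorem}

\begin{theorem}\label{edge}
Let $K$ be any compact subset of $\R^n$, and let $bK$ be the set of points of $K$ near which $K$ is not a real-analytic variety. Let $A$ be a uniform algebra on $K$ that is generated by functions real-analytic on $K$ and has maximal ideal space $K$. Then the essential set of $A$ is contained in the hull $\widehat{bK}$, and each of its points outside $bK$ lies in the closure of the union of the analytic discs in $K$.
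\end{theorem}

\begin{theorem}\label{torus}
There is a holomorphic function on $(\C\setminus\{0\})^2$ whose graph over the torus $\T^2=\{|z_1|=|z_2|=1\}$ is not polynomially convex, although the polynomial hull of this graph contains no analytic disc.
\end{theorem}

Some terms need explanation. A function is \emph{real-analytic on $K$} if it is the restriction of a real-analytic function on some neighborhood of $K$. There may be infinitely many generators, and no common neighborhood is required. An \emph{analytic disc} in $K$ is the image of a continuous injection $\sigma$ of the open unit disc $D$ into $K$ such that $f\circ\sigma$ is holomorphic for all $f\in A$. We write $\discs$ for the closure of the union of these discs. The \emph{essential set} $\ess$ is the smallest closed set such that every continuous function vanishing on it belongs to $A$; it is empty exactly when $A=C(K)$. The \emph{hull} of a nonempty closed set $Y\subset K$ is
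\[
\widehat Y=\{p\in K: |f(p)|\le \|f\|_Y \text{ for all } f\in A\},
\]
and the hull of the empty set is empty. We call $Y$ \emph{$A$-convex} if $\widehat Y=Y$.

The closest earlier result is the following. It strengthened peak point theorems of Anderson, Izzo, and Wermer \cite{aiw} and of Anderson and Izzo \cite{ai}.

\begin{theorem}[Izzo \cite{izzo19}]\label{izzo}
Let $K$ be a compact subset of a real-analytic subvariety $V$ of an open set in $\R^n$, and assume that the boundary $\partial K$ of $K$ in $V$ is a real-analytic subvariety. If a uniform algebra $A$ on $K$ is generated by functions real-analytic on $K$ and has maximal ideal space $K$, then $A=C(K)$ or $K$ contains an analytic disc.
\end{theorem}

Such a set $K$ is the union of $\partial K$ and some components of $V\setminus\partial K$, and so is semianalytic. Thus Theorem~\ref{sub} contains Theorem~\ref{izzo}. It also covers sets with corners, such as cubes, and all compact semialgebraic sets. Some restriction on $K$ is needed in Theorem~\ref{sub}, as one sees by taking the polynomials on Stolzenberg's hull. By an example of Basener \cite{basener} on the three-sphere, smooth generators cannot replace real-analytic ones.

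Theorem~\ref{edge} gives more even in Izzo's setting: the boundary alone decides which alternative holds.

\begin{corollary}\label{boundary}
Under the hypotheses of Theorem~\ref{izzo}, $A=C(K)$ if and only if $\partial K$ is $A$-convex. If it is not, then $\widehat{\partial K}\setminus\partial K$ contains an analytic disc.
\end{corollary}

When there is no boundary, the second alternative never occurs.

\begin{corollary}\label{closed}
Let $K\subset\R^n$ be a compact real-analytic variety. If a uniform algebra $A$ on $K$ is generated by functions real-analytic on $K$ and has maximal ideal space $K$, then $A=C(K)$.
\end{corollary}

Stout \cite{stout} proved Corollary~\ref{closed} when $K$ lies in a complex Euclidean space and the generators are the functions holomorphic near $K$. He used the theorem of Diederich and Forn\ae ss \cite{df} that such a variety contains no complex curve. That theorem does not apply to general generators, because the image of $K$ under finitely many of them is a priori only subanalytic. Anderson and Izzo \cite{ai} obtained the conclusion under the additional hypothesis that every point is a peak point, and asked whether the Diederich--Forn\ae ss theorem extends to more general algebras. Corollary~\ref{closed} gives such an extension when $K$ is the maximal ideal space.

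One would like to drop that last hypothesis from Theorem~\ref{izzo} and conclude that either $A=C(K)$ or the maximal ideal space of $A$ contains an analytic disc. Theorem~\ref{torus} shows that this is false, even for three generators on $\T^2$. Smooth surfaces in $\C^3$ with nontrivial hulls containing no discs were constructed by Izzo, Samuelsson Kalm, and Wold \cite{iskw} and by Izzo and Stout \cite{is}. Those constructions use smooth functions that cut out a set found by Alexander \cite{alex98}, a device not available in the real-analytic category. The dimensions in Theorem~\ref{torus} are the least possible for a closed totally real manifold: a nontrivial hull of a smooth curve contains a disc \cite{stolz66}, and so does the hull of a closed totally real surface in $\C^2$ \cite{alex96}.

We do not obtain the complete description of $A$ by CR structures that is suggested in \cite{izzo19}. Theorem~\ref{sub} describes the essential set in those terms, but the discs do not determine the algebra on that set, as the algebra generated by $z^2$ and $z^3$ on $\overline D$ shows. We also do not know whether the torus in Theorem~\ref{torus} can be replaced by a real-algebraic one.

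Section~\ref{prelims} contains preliminary lemmas. Theorems~\ref{sub} and~\ref{edge} and the corollaries are proved in Section~\ref{positive}. Theorem~\ref{torus} is proved in Section~\ref{negative}, which is independent of the other two.

\section{Preliminaries}\label{prelims}

In this section and the next, $K$ and $A$ are as in Theorem~\ref{edge}, and $\Phi$ is a collection of real-analytic generators of $A$.

We use some standard facts; see \cite{browder} and \cite{gamelin}. If $Y$ is $A$-convex, then $\overline{A|Y}$ has maximal ideal space $Y$. Every point has a basis of $A$-convex neighborhoods. A closed set $Y\supset\ess$ is $A$-convex, and then $A|Y$ is closed and has essential set $\ess$. Since $A$ contains every continuous real function supported off $\ess$, we also have
\begin{equation}\label{easy}
\discs\subset\ess,\qquad \widehat Y\setminus Y\subset\ess\quad\text{for every closed } Y\subset K.
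\end{equation}

\begin{theorem}[Izzo \cite{izzo11}, Theorem~1.3]\label{approx}
Let $B$ be a uniform algebra on its maximal ideal space $X$, and let $E\subset X$ be a closed set whose complement is an $m$-dimensional manifold. Assume that the members of $B$ that are $C^1$ on $X\setminus E$ separate the points of $X$, and that at each point of $X\setminus E$ some $m$ of them satisfy $df_1\wedge\cdots\wedge df_m\ne0$. Then the essential set of $B$ lies in $E$.
\end{theorem}

For $m=0$ this follows from the Shilov idempotent theorem.

For subanalytic sets we refer to \cite{bm} and \cite{dm}. The bounded ones are definable in the o-minimal structure $\R_{\rm an}$. Consequently, a bounded set defined from them by conditions on finitely many members of $\Phi$ and their derivatives is subanalytic. A bounded subanalytic set $S$ is a finite disjoint union of connected subanalytic real-analytic submanifolds, and $\dim(\overline S\setminus S)<\dim S$. By Hironaka's uniformization theorem \cite[Theorem~0.1]{bm}, a compact subanalytic set is the image, under a real-analytic map, of a compact real-analytic manifold of the same dimension.

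The \emph{rank} at a point of a family of complex functions on a real manifold will always mean the complex dimension of the span of their differentials. The rank of a map into $\C^\nu$ is the rank of its components.

\begin{lemma}\label{strata}
Let $L\subset K$ be compact and subanalytic. There are a map $F:K\to\C^\nu$ with components in $\Phi$, injective on $L$, and compact subanalytic sets
\[
L=L_d\supset L_{d-1}\supset\cdots\supset L_{-1}=\emptyset
\]
such that each $L_j\setminus L_{j-1}$ is a $j$-dimensional real-analytic submanifold, possibly empty. On each component of $L_j\setminus L_{j-1}$, the map $F$ is an immersion, and $F$ and $\Phi$ have the same constant rank.
\end{lemma}

\begin{proof}
Let $d=\dim L$, and suppose that $L_j$ has been chosen with $\dim L_j\le j$. Remove a compact subanalytic set $Y$ of dimension less than $j$ so that what remains is a $j$-dimensional real-analytic submanifold. Let $S$ be one of its finitely many components.

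The differentials of the real and imaginary parts of the members of $\Phi$ span the cotangent space of $S$ somewhere. Otherwise, near a point where their span has maximal dimension, there would be a curve on which every member of $\Phi$ is constant. Hence we can choose finitely many members of $\Phi$ that give an immersion at some point of $S$ and that attain, at some point of $S$, the maximal rank of $\Phi$ on $S$. The points where either property fails form a proper analytic subset of $S$, which is subanalytic and has dimension less than $j$. Let $L_{j-1}$ be the union of $Y$ and the closures of these subsets. At the end of the induction, let $F$ consist of all the functions chosen.

Adjoining members of $\Phi$ to $F$ preserves these properties. If the subanalytic set $\{(x,y)\in L\times L: x\ne y,\ F(x)=F(y)\}$ is nonempty, write it as a finite union of connected real-analytic manifolds. For each of them, adjoin a member of $\Phi$ that separates some pair $(x,y)$ in it. This lowers the dimension of the set, so after finitely many steps $F$ is injective on $L$.
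\end{proof}

We call the components of the sets $L_j\setminus L_{j-1}$ \emph{strata}. A stratum is \emph{real} if the rank of $\Phi$ on it equals its dimension, and \emph{complex} otherwise.

The next lemma is a variant of results in \cite{iskw} and \cite{izzo19}.

\begin{lemma}\label{flat}
Let $M$ be an open subset of a stratum on which $\Phi$ has rank $r$, and set $k=\dim M-r$. Suppose that $M$ is also an open subset of an $A$-convex set $Y$. If $G$ consists of $r$ components of $F$ whose differentials on $M$ are independent at $p$, then $G$ embeds a neighborhood of $p$ in $M$ as a generic Levi-flat submanifold of $\C^r$ of CR dimension $k$. Moreover, $M$ is foliated by $k$-dimensional complex manifolds on which the functions in $A$ are holomorphic.
\end{lemma}

\begin{proof}
Near $p$, the differential of each member of $\Phi$ lies in the span of the components of $dG$. Therefore $G$ embeds a neighborhood of $p$ as a generic submanifold $M'\subset\C^r$ of CR dimension $k$, and the members of $\Phi$ become CR functions on $M'$. By the Baouendi--Treves theorem \cite[Ch.~13]{boggess}, there is a neighborhood of $G(p)$ in $M'$ on which all of them are uniform limits of polynomials. So if $Y_0$ is a small $A$-convex neighborhood of $p$ in $Y$, then $\overline{A|Y_0}$ is the closure of the polynomials in $G$. It follows that $G(Y_0)$ is polynomially convex.

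Choose affine coordinates $(z,w)\in\C^k\times\C^{r-k}$ centered at $G(p)$ in which $M'$ is given by $\im w=h(z,\re w)$, with $h(0)=0$ and $dh(0)=0$. Fix $v\in\C^k$. For small $\varepsilon$, Bishop's equation \cite[Ch.~15]{boggess} gives a disc $\tau\mapsto(\varepsilon\tau v,w_\varepsilon(\tau))$ with boundary in $G(Y_0)$ such that $\re w_\varepsilon(0)=0$ and $w_\varepsilon=O(\varepsilon^2)$. By the mean value property,
\[
\im w_\varepsilon(0)=\varepsilon^2\sum_{i,j}\frac{\partial^2h}{\partial z_i\partial\bar z_j}(0)\,v_i\bar v_j+O(\varepsilon^3).
\]
The center of the disc lies in $G(Y_0)$, so the left side equals $h(0,0)=0$. Thus the Levi form vanishes at $G(p)$, and likewise at all nearby points. The Frobenius theorem gives the foliation, and CR functions are holomorphic on its leaves.
\end{proof}

The following lemma says that an injective image of a variety is symmetric by arcs. The notion, and its use for injective maps, come from Kurdyka's work on semialgebraic sets \cite{kurdyka}.

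\begin{lemma}\label{arc}
Suppose that $K$ is subanalytic and that $F:K\to\C^\nu$ is injective and real-analytic on $K$. Let $\gamma$ be a real-analytic map of an open interval $I$ into $\C^\nu\setminus F(bK)$. If $\gamma$ maps a nonempty open subinterval into $F(K)$, then $\gamma(I)\subset F(K)$.
\end{lemma}

\begin{proof}
The set $J=\gamma^{-1}(F(K))$ is closed and subanalytic in $I$, so it is a locally finite union of points and intervals. If $J\ne I$, then near some point $t_0\in I$ it is an interval with endpoint $t_0$. The set $\{(t,x)\in I\times K: F(x)=\gamma(t)\}$ is a real-analytic variety, because $\gamma$ avoids $F(bK)$, and it projects homeomorphically onto $J$. It is therefore a curve with exactly one half-branch at the point over $t_0$. But a real-analytic curve has an even number of half-branches at each point \cite{sullivan}.
\end{proof}

Call a subset of $\C^\nu$ \emph{$r$-thin} if it lies in a countable union of locally closed complex submanifolds of dimension less than $r$.

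\begin{lemma}\label{thin}
Let $\psi$ be a real-analytic map of a real-analytic manifold into $\C^\nu$. Then the image of the set where $\psi$ has rank less than $r$ is $r$-thin. Furthermore, if $\Theta\subset\C^\nu$ is $r$-thin and $\pi:\C^\nu\to\C^r$ is linear, then there is a plurisubharmonic function $u\not\equiv-\infty$ on $\C^r$ with $u=-\infty$ on $\pi(\Theta)$.
\end{lemma}

\begin{proof}
The set in question is analytic. By induction on dimension, it is a countable union of real-analytic submanifolds on each of which the restriction of $\psi$ has constant rank less than $r$. A local holomorphic extension of such a restriction to the complexification has the same constant rank, and the rank theorem gives the first assertion. Applied to $\pi$ on the manifolds covering $\Theta$, this shows that $\pi(\Theta)$ is $r$-thin. It is thus a countable union of locally pluripolar sets, and Josefson's theorem \cite{josefson} provides $u$.
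\end{proof}

The plan is as follows. Theorem~\ref{approx} removes the real strata from the essential set, one dimension at a time. Descending arguments of this kind appear in \cite{aiw}, \cite{stout}, \cite{sw}, and \cite{izzo19}. What remains is the closure of finitely many Levi-flat manifolds, and this gives Theorem~\ref{sub}. For Theorem~\ref{edge} we must continue the leaves through the frontiers of those manifolds. We show that this can be done off a thin set, and then that a thin set cannot obstruct the maximum principle.

\section{Proof of Theorems~\ref{sub} and~\ref{edge}}\label{positive}

Let us first derive the corollaries. Corollary~\ref{closed} is the case $bK=\emptyset$ of Theorem~\ref{edge}. In Corollary~\ref{boundary} we have $bK\subset\partial K$, so $\ess\subset\widehat{\partial K}$. If $\partial K$ is $A$-convex, then $\ess\subset\partial K$. Corollary~\ref{closed}, applied to $A|\partial K$, then shows that $\ess$ is empty. If $\partial K$ is not $A$-convex, then by \eqref{easy} some point of $\ess$ lies outside $\partial K$. By Theorem~\ref{edge} there is an analytic disc outside $\partial K$, and it lies in $\ess\subset\widehat{\partial K}$. In particular $A\ne C(K)$.

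Both theorems depend on the next lemma.

\begin{lemma}\label{descent}
Let $L\subset K$ be compact and subanalytic, stratified as in Lemma~\ref{strata}, and let $O\subset L$ be open in $K$. Let $Z_j$ be the closure of the union of the sets $S\cap O$, where $S$ runs over the complex strata of dimension greater than $j$. For a complex stratum $S$ of dimension $j$, set $M_S=(S\cap O)\setminus Z_j$. Then each $M_S$ satisfies the hypotheses of Lemma~\ref{flat}, and
\[
\ess\cap O\subset Z_{-1}=\bigcup_S\overline{M_S}\subset\discs.
\]
\end{lemma}

\begin{proof}
Consider the closed sets $X_j=(K\setminus O)\cup L_j\cup Z_j$. We have $X_d=K$ and $X_{j-1}\subset X_j$. Suppose that $\ess\subset X_j$. Then $A|X_j$ is a uniform algebra with maximal ideal space $X_j$. The difference
\[
X_j\setminus X_{j-1}=\bigl(O\cap(L_j\setminus L_{j-1})\bigr)\setminus Z_{j-1}
\]
is an open subset of the union of the real strata of dimension $j$, so Theorem~\ref{approx} gives $\ess\subset X_{j-1}$. By induction, every $X_j$ contains $\ess$ and is $A$-convex. The case $j=-1$ gives $\ess\cap O\subset Z_{-1}$.

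If $S$ is a complex stratum of dimension $j$, then $M_S$ is open in $X_j$. Lemma~\ref{flat} applies with $k\ge1$ and shows that $M_S\subset\discs$. Finally, $Z_{j-1}$ is the union of $Z_j$ and the sets $\overline{M_S}$ with $\dim S=j$, so $Z_{-1}=\bigcup_S\overline{M_S}$.
\end{proof}

When $K$ is subanalytic we may take $L=O=K$. Together with \eqref{easy}, this gives
\begin{equation}\label{structure}
\ess=Z_{-1}=\bigcup_S\overline{M_S}=\discs,
\end{equation}
which proves Theorem~\ref{sub}. For general $K$ and $p\in K\setminus bK$, take $O$ and $L$ to be the intersections of $K$ with a small open ball about $p$ and with its closure. This gives the second assertion of Theorem~\ref{edge}.

We turn to the first assertion. Suppose, to get a contradiction, that there is a point $p\in\ess\setminus\widehat{bK}$. Choose a polynomial $f$ in the members of $\Phi$ with $\re f(p)>0$ and $\re f<0$ on $bK$, and adjoin it to $\Phi$. The set $K'=\{x\in K:\re f(x)\ge0\}$ is $A$-convex, and it is semianalytic because it misses $bK$. Also, $\re f=0$ on $bK'$. Since $p\in\discs$, there is an analytic disc on which $\re f>0$, and this disc lies in the essential set of $\overline{A|K'}$. Replacing $K$ by $K'$ and $A$ by $\overline{A|K'}$, we may therefore assume that
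\begin{equation}\label{assume}
\begin{gathered}
K\text{ is subanalytic},\qquad \re f\le0\text{ on }bK,\\
\re f>0\text{ somewhere on }\ess.
\end{gathered}
\end{equation}

Apply Lemmas~\ref{strata} and~\ref{descent} with $L=O=K$, including $f$ among the components of $F$. Let $\lambda$ be the coordinate function on $\C^\nu$ with $\lambda\circ F=f$. The half-space $\Omega=\{\re\lambda>0\}$ is disjoint from $F(bK)$.

\begin{lemma}\label{inside}
Every nonconstant holomorphic map of a disc into $F(K)$ takes its values in $F(\ess)$.
\end{lemma}

\begin{proof}
Otherwise, after shrinking the disc, we may assume that its image misses $F(\ess)$. Let $j$ be least such that the image lies in $F(L_j)$. After shrinking again, the image lies in $F(S)$ for a single $j$-dimensional stratum $S$. By \eqref{structure}, $\ess$ contains every complex stratum, so $S$ is real. Then $F(S)$ is a totally real submanifold, and it admits no nonconstant holomorphic disc.
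\end{proof}

For each nonempty $M_S$, choose a real-analytic map $\phi$ of a compact manifold of dimension $\dim S$ onto $\overline{M_S}$. Discard the components on which $\phi$ is nowhere an immersion. Their images have lower dimension, so the others still cover $\overline{M_S}$. We obtain finitely many maps $\phi:N\to K$, with $N$ compact and connected, whose images have union $\ess$.

Call $y\in N$ \emph{ordinary} if $\phi$ maps a neighborhood of $y$ diffeomorphically onto an open subset of the corresponding $M_S$. The ordinary points form a dense open set, because $\overline{M_S}\setminus M_S$ is closed and of lower dimension. The map $\psi=F\circ\phi$ has the same rank $r(N)<\dim N$ at all ordinary points, and so it has rank at most $r(N)$ everywhere.

\begin{lemma}\label{continue}
For each $N$ there is an $r(N)$-thin set $\Theta_N$ such that every point of $(\psi(N)\cap\Omega)\setminus\Theta_N$ is the center of a nonconstant holomorphic disc in $F(K)$.
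\end{lemma}

\begin{proof}
Write $r=r(N)$ and $k=\dim N-r\geq1$. By Lemma~\ref{thin}, we may put into $\Theta_N$ the image of the set where $\psi$ has rank less than $r$. Since a countable union of $r$-thin sets is $r$-thin, it then suffices to treat a small connected neighborhood $\omega$ of a point $x$ at which $\psi$ has rank $r$. Note that $x$ need not be ordinary.

Let $s=(s_1,\dots,s_r)$ consist of components of $\psi$ with independent differentials on $\omega$. Let $\xi_1,\dots,\xi_k$ be a real-analytic frame for the kernel of $d\bar s$ in the complexified tangent bundle of $\omega$. If $y\in\omega$ is ordinary, then by Lemma~\ref{flat}, $s$ embeds a neighborhood of $y$ as a Levi-flat manifold $M_y\subset\C^r$. The vectors $ds(\xi_1),\dots,ds(\xi_k)$ form a basis of its complex tangent space. After reordering the $s_j$, we may assume that
\[
a_1=\det\bigl(ds_j(\xi_i)\bigr)_{i,j\le k}
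\]
is not identically zero. Call $y$ \emph{good} if it is ordinary and $a_1(y)\ne0$. The good points are open and dense in $\omega$.

At a good point there is a unique complex tangent vector whose first $k$ coordinates are $1,0,\dots,0$. By Cramer's rule it has the form $(a_1,\dots,a_r)/a_1$, where all the $a_j$ are real-analytic on $\omega$. The leaves of $M_y$ are locally holomorphic graphs over the first $k$ coordinates, and $a_j/a_1=\partial s_j/\partial s_1$ along them. Thus $a_j/a_1$ is holomorphic on the leaves. In other words, at good points it is annihilated by the kernel of $ds$.

Now extend $\psi$ and the $a_j$ holomorphically to a neighborhood $W$ of $x$ in the complexification of $N$. Complete $s$ to holomorphic coordinates $(s,t)$ on $W$. After shrinking $W$ and $\omega$, we may assume that $\omega\subset W=P\times P'$, where $P\subset\C^r$ and $P'\subset\C^k$ are polydiscs. Since $\psi$ has rank $r$ on $W$, we have $\psi=\Psi(s)$ for a holomorphic embedding $\Psi:P\to\C^\nu$. The holomorphic functions
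\[
a_1\frac{\partial a_j}{\partial t_i}-a_j\frac{\partial a_1}{\partial t_i}
\]
vanish at the good points, and hence on all of $W$. So the meromorphic functions $a_j/a_1$ do not depend on $t$. Fix $t_0$ with $a_1(\cdot,t_0)\not\equiv0$, and define a holomorphic vector field on $P$ by
\[
Z=\sum_{j=1}^r a_j(s,t_0)\frac{\partial}{\partial s_j}.
\]
It is not identically zero, and for good $y$ it is a complex tangent field to $M_y$ near $s(y)$. Put the $r$-thin set $\Psi(\{Z=0\})$ into $\Theta_N$.

Let $y_0\in\omega$ satisfy $\psi(y_0)\in\Omega$ and $Z(s(y_0))\ne0$. There is an $\varepsilon>0$ such that, for all $y$ near $y_0$, the complex integral curve of $Z$ through $s(y)$ gives a holomorphic map
\[
\gamma_y(\tau)=\Psi\bigl(\exp(\tau Z)\,s(y)\bigr),\qquad|\tau|<\varepsilon,
\]
with values in $\Omega$. If $y$ is good, the integral curve stays in $M_y$ for small $\tau$, so $\gamma_y(\tau)\in F(K)$ for small $\tau$. Lemma~\ref{arc}, applied on each diameter, shows that this holds for all $|\tau|<\varepsilon$. Letting $y\to y_0$ through good points, we find that $\gamma_{y_0}$ maps into $F(K)$. It is nonconstant, and its center is $\psi(y_0)$.
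\end{proof}

We can now contradict \eqref{assume}. Let $r$ be the largest value of $r(N)$ among those $N$ for which $\psi(N)$ meets $\Omega$. Let $\Theta$ be the union of the sets $\Theta_N$ with $r(N)=r$ and the sets $\psi(N)$ with $r(N)<r$. By Lemma~\ref{thin}, $\Theta$ is $r$-thin. By Lemmas~\ref{inside} and~\ref{continue}, every point of $(F(\ess)\cap\Omega)\setminus\Theta$ is the center of a nonconstant holomorphic disc in $F(\ess)$.

Choose an $N$ with $r(N)=r$ and an ordinary point $y\in N$ with $\psi(y)\in\Omega$. Choose a coordinate projection $\pi:\C^\nu\to\C^r$ such that $\pi\circ\psi$ has rank $r$ at $y$, and let $u$ be given by Lemma~\ref{thin}. The image under $\pi\circ\psi$ of a small neighborhood of $y$ is a generic real-analytic submanifold of $\C^r$. It contains a biholomorphic image of an open subset of $\R^r$, so it is not pluripolar. After moving $y$ slightly, we may thus assume that $u(\pi(\psi(y)))>-\infty$.

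For $\varepsilon>0$, the upper semicontinuous function
\[
v(\zeta)=\re\lambda(\zeta)+\varepsilon\bigl(u(\pi(\zeta))+|\zeta|^2\bigr)
\]
attains a finite maximum on $F(\ess)$ at some point $q$, and $q\notin\Theta$. The expression in parentheses is bounded above on $F(\ess)$, so comparison with $v(\psi(y))$ shows that $q\in\Omega$ when $\varepsilon$ is small. Hence $q$ is the center of a nonconstant holomorphic disc $\gamma$ in $F(\ess)$. By the maximum principle, $v\circ\gamma$ is a finite constant. Then $-|\gamma|^2$ is subharmonic, which is impossible because $\gamma$ is nonconstant. This proves Theorem~\ref{edge}.

\section{Proof of Theorem~\ref{torus}}\label{negative}

In this section $\widehat X$ denotes the polynomial hull, $\T$ is the unit circle, and $\C^*=\C\setminus\{0\}$. For a continuous function $g$ on $\T^2$, set
\[
\Sigma_g=\{(z,zw,g(z,w)):(z,w)\in\T^2\}\subset\C^3.
\]
This is the graph of $g(z_1,z_2/z_1)$ over $\T^2$. It therefore suffices to find $g$ holomorphic on $(\C^*)^2$ such that $\widehat\Sigma_g$ is nontrivial and contains no disc.

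We use three standard properties of hulls. The last two are consequences of Rossi's local maximum principle \cite[Theorem~III.8.2]{gamelin}.
\begin{enumerate}
\item[(H1)] An open set containing $\widehat X$ contains the hull of every compact set in a sufficiently small neighborhood of $X$.
\item[(H2)] For $0<r<1$, the set $\widehat\Sigma_g\cap\{|z_1|\le r\}$ lies in the hull of $\widehat\Sigma_g\cap\{|z_1|=r\}$.
\item[(H3)] A smooth strictly plurisubharmonic function defined near a point of $\widehat X\setminus X$ cannot have a local maximum on $\widehat X$ at that point.
\end{enumerate}

As in Wermer's example \cite{wermer}, discs will be excluded by trapping the hull near algebraic curves that branch over a dense set of points. The difficulty is to trap it using only real-analytic functions. If $\zeta$ is real on $\T^2$ and $z\zeta^N$ is bounded on the hull for a large $N$, then $\zeta$ behaves almost like a real member of the algebra, and the hull is close to a union of level curves of $\zeta$. We use Chebyshev polynomials to arrange that only a narrow range of levels can occur.

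Choose discs $\Delta_k$, $k\ge1$, with closures in $D\setminus\{0\}$, such that every nonempty open subset of $D$ contains some $\overline{\Delta_k}$. Choose $r_k<1$ with $r_k\to1$ and $\overline{\Delta_k}\subset\{|z|<r_k\}$. Let $b_k$ be the center of $\Delta_k$, and set
\[
h_k(z)=\frac{(z-b_k)(1-\bar b_kz)}{4z}.
\]
On $\T$ we have $h_k=|z-b_k|^2/4$, so $0<h_k<1$ there. The function $h_k$ has a simple pole at $0$, has winding number one on $\partial\Delta_k$, and satisfies $|h_k|\le1/|z|$ for $0<|z|\le1$.

Let $T_m$ be the Chebyshev polynomial, defined by $T_m(\cos\theta)=\cos m\theta$. The preimage of $[-1,1]$ under $T_m:\C\to\C$ is $[-1,1]$. Define Laurent polynomials in $(z,w)$ by $\xi_0=(w+w^{-1})/2$, $g_0=z\xi_0$, and
\begin{equation}\label{recursion}
\xi_{k+1}=T_{m_k}(\xi_k/\delta_k)^2-h_{k+1}(z),\qquad
g_{k+1}=g_k+\varepsilon_{k+1}\,z\,\xi_{k+1}^{2m_{k+1}}.
\end{equation}
The integers $m_k\ge2$ and the positive numbers $\varepsilon_k$ and $\delta_k$ will be chosen later. We take $m_0=2$ and $\delta_0=1$, and we always require that
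\begin{equation}\label{delta}
\delta_k\le h_k\le1-\delta_k\quad\text{on }\T\qquad(k\ge1).
\end{equation}
Write $\iota_k(z,w)=(z,zw,g_k(z,w))$.

The functions $\xi_k$ and $g_k/z$ are real on $\T^2$. Each is a nonconstant polynomial in $\xi_0$, with coefficients in $\C[z,z^{-1}]$ and with constant leading coefficient. In particular, $(z,\xi_k)$ is a proper map from $(\C^*)^2$ to $\C^*\times\C$.

On $\Lambda=\{0<|z|\le1\}\times\C^*$, the recursion \eqref{recursion} gives
\begin{equation}\label{step}
|z|\,|\xi_j|^{2m_j}\le C(1+|z|\,|\xi_{j+1}|).
\end{equation}
Here and below, $C$ denotes a constant that may depend on the parameters but not on the point. We also have $|z||\xi_j|\le1+|z||\xi_j|^{2m_j}$ and $|w|\le1+2|\xi_0|$. Iterating \eqref{step}, we obtain
\begin{equation}\label{dominate}
|zw|+|g_{k-1}|\le C(1+|z|\,|\xi_k|)\quad\text{on }\Lambda\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{curve}
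For $k\ge1$, let $V_k$ be the closure in $\C^3$ of $\iota_k(\{\xi_k=0\})$. Then $V_k$ is an algebraic curve, the map $z_1:V_k\to\C$ is proper and surjective with finite fibers, and $V_k\cap\{|z_1|\le1\}\subset\widehat\Sigma_{g_k}$.
\end{lemma}

\begin{proof}
The algebraic curve $\{\xi_k=0\}\subset(\C^*)^2$ is a finite branched cover of $\C^*$ under $z$. On it $g_k=g_{k-1}$, so by \eqref{dominate} the map $\iota_k$ stays bounded as $z\to0$. This gives the first two assertions.

Suppose that $|z|=1$ and $\xi_k(z,w)=0$. If $\xi_{j+1}\in[-\delta_{j+1},\delta_{j+1}]$, then by \eqref{delta},
\[
T_{m_j}(\xi_j/\delta_j)^2=\xi_{j+1}+h_{j+1}\in[0,1],
\]
and hence $\xi_j\in[-\delta_j,\delta_j]$. By descending induction $\xi_0\in[-1,1]$, which means that $|w|=1$. Thus $V_k\cap\{|z_1|=1\}\subset\Sigma_{g_k}$, and the last assertion follows from the maximum principle on $V_k$.
\end{proof}

\begin{lemma}\label{trap}
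Let $0<r<1$, and suppose that the parameters with index at most $k$ have been fixed. If $m_{k+1}$ is large enough, then for every $\varepsilon_{k+1}>0$,
\[
\widehat\Sigma_{g_{k+1}}\cap\{|z_1|=r\}\subset
\iota_{k+1}\bigl(\{(z,w)\in(\C^*)^2:|z|=r,\ |\xi_k|\le3\delta_k/r\}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi_k/\delta_k$, $m=m_k$, $h=h_{k+1}$, and
\[
\zeta=\xi_{k+1}=T_m(\xi)^2-h.
\]
These are fixed. Write also $N=2m_{k+1}$ and $g=g_{k+1}$.

The term of $g$ of lowest degree in $w$ is $c_0zw^{-e}$, where $c_0\ne0$ and $e\ge1$. For a large integer $l$, the function $P(z_1,z_2)=z_1^lz_2^e\,g(z_1,z_2/z_1)$ is a polynomial with $P(z_1,0)=c_0z_1^{l+e+1}$. The identity $z_1^lz_2^ez_3=P(z_1,z_2)$ holds on $\Sigma_g$, and therefore on its hull. It follows that
\[
\widehat\Sigma_g\cap\{z_1\ne0\}=\iota_{k+1}(H)
\]
for some set $H\subset\Lambda$. The function $g$ is bounded on $H$. So by \eqref{dominate},
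\[
\varepsilon_{k+1}|z||\zeta|^N\le C(1+|z||\zeta|)\le C\bigl(1+(|z||\zeta|^N)^{1/N}\bigr)\quad\text{on }H.
\]
Hence $|z||\zeta|^N$ is bounded on $H$.

Let $B$ be the algebra of polynomials in $z$, $\zeta$, and $z\xi^2$. By \eqref{step}, each $q\in B$ satisfies $|q|\le C(1+|\zeta|)^M$ on $\Lambda$, for an integer $M\ge1$ that depends only on $q$. If $n\geq1$ and $nM<N$, then $zq^n\to0$ as $z\to0$ in $H$. Thus $zq^n$ defines a continuous function $\chi$ on $\widehat\Sigma_g$ that vanishes where $z_1=0$ and extends holomorphically near every other point. If $|\chi|$ did not attain its maximum on $\Sigma_g$, then for small $\rho>0$ the function $|\chi|^2+\rho(|z_1|^2+|z_2|^2+|z_3|^2)$ would attain its maximum at a point off $\Sigma_g$ where $\chi\ne0$. This is excluded by (H3). Consequently,
\begin{equation}\label{almost}
|q|\le|z|^{-1/n}\,\|q\|_{\T^2}\quad\text{on }H\qquad\text{whenever }nM<N.
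\end{equation}
This bound does not involve $\varepsilon_{k+1}$.

Suppose that the lemma is false. Then for a sequence of values $N\to\infty$ there are points $p_N$, in the corresponding sets $H$, at which $|z|=r$ and $|\xi|>3/r$. Taking $q=z\xi^2$ in \eqref{almost} shows that $\xi(p_N)$ is bounded. A subsequence therefore converges to a point $p\in(\C^*)^2$. Set $a=z(p)$. Then $|a|=r$ and $|\xi(p)|\ge3/r$, and by \eqref{almost},
\[
|q(p)|\le\|q\|_{\T^2}\qquad\text{for all }q\in B.
\]
So there is a probability measure $\mu$ on $\T^2$ with $q(p)=\int q\,d\mu$ for all $q\in B$. The number $c=\zeta(p)$ is real, and $\int(\zeta-c)^2\,d\mu=0$. Thus $\zeta=c$ on the support of $\mu$.

Since $\zeta>-1$ on $\T^2$, we have $c>-1$. For $|x|\ge2$ we have $|T_m(x)|\ge2^{m-1}(|x|-1)^m\ge|x|$. Therefore
\[
|c|\ge|T_m(\xi(p))|^2-|h(a)|\ge9/r^2-1/r>1,
\]
and so $c>1$.

Write $T_m(x)^2=Q(x^2)$, where $Q$ is a polynomial of degree $m$. It maps $[0,1]$ into itself and maps $[1,\infty)$ homeomorphically onto itself. Since $c+h>1$ on $\T$, there is a continuous function $\eta:\T\to(1,\infty)$ with $Q(\eta)=c+h$, and $\xi^2=\eta(z)$ on the support of $\mu$. The image of $\mu$ under $z$ represents the point $a$ for the polynomials, so it is the Poisson measure
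\[
\frac{(1-|a|^2)\,z}{(z-a)(1-\bar az)}\,\frac{d\theta}{2\pi},\qquad z=e^{i\theta}.
\]
Taking $q=z\xi^2(z-a)z^j$ gives
\[
\int_0^{2\pi}\frac{z\,\eta(z)}{1-\bar az}\,z^{j+1}\,d\theta=0\qquad(j\ge0).
\]
Hence $z\eta$ belongs to the disc algebra. Thus $\eta$ extends meromorphically to $D$ with at most a simple pole at $0$, and the identity $Q(\eta)=c+h$ persists in $D$. At $0$, the left side has either no pole or a pole of order $m\ge2$, while the right side has a simple pole. This contradiction proves the lemma.
\end{proof}

We now choose the parameters. Take $m_1=2$ and $\varepsilon_1$ small. Suppose that $k\ge1$ and that $\xi_k$ and $g_k$ have been fixed. The set $\Gamma_k=V_k\cap\{|z_1|\le r_k\}$ is compact and polynomially convex. Choose an open neighborhood $U_k$ of $\Gamma_k$ with the following properties.
\begin{enumerate}
\item[(a)] Every connected subset of $U_k$ on which $z_1$ is constant has diameter less than $1/k$.
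\item[(b)] At each point of $U_k$ with $z_1\in\partial\Delta_k$, we have $z_2\ne0$ and $|\xi_k(z_1,z_2/z_1)|<|h_k(z_1)|$.
\end{enumerate}
Every sufficiently small neighborhood has these properties. For (b), this is because $\xi_k$ vanishes on the curve. If (a) failed for arbitrarily small neighborhoods, a Hausdorff limit would be a continuum of diameter at least $1/k$ in a fiber of $\Gamma_k$, and these fibers are finite.

As $\delta$ decreases to $0$, the compact sets
\[
X_\delta=\{(z,w)\in(\C^*)^2:|z|=r_k,\ |\xi_k|\le3\delta/r_k\}
\]
decrease to a set that $\iota_k$ maps into $\Gamma_k$. By (H1), we can choose $\delta_k$ satisfying \eqref{delta} so that the hull of $\iota_k(X_{\delta_k})$ lies in $U_k$. This fixes $\xi_{k+1}$. Next choose $m_{k+1}$ by Lemma~\ref{trap}, with $r=r_k$. By (H1) again, for all small $\varepsilon_{k+1}$ the hull of $\iota_{k+1}(X_{\delta_k})$ lies in $U_k$. Fix such an $\varepsilon_{k+1}$. Then Lemma~\ref{trap} and (H2) show that the inclusion
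\begin{equation}\label{final}
\widehat\Sigma_g\subset U_k\cup\{|z_1|>r_k\}
\end{equation}
holds for $g=g_{k+1}$. By (H1), there is a $\beta_k>0$ such that \eqref{final} holds for every continuous $g$ with $\|g-g_{k+1}\|_{\T^2}\le\beta_k$.

In choosing each $\varepsilon_j$, we also make it so small that
\begin{align*}
|g_j-g_{j-1}|&\le2^{-j-1}&&\text{on }\{1/j\le|z|,|w|\le j\},\\
\|g_j-g_{j-1}\|_{\T^2}&\le2^{-j}\beta_k&&\text{for }1\le k\le j-2.
\end{align*}
Then $g=\lim g_j$ is holomorphic on $(\C^*)^2$ and satisfies \eqref{final} for every $k\ge1$. On $\T^2$, the function $g/z$ is real and differs from $\re w$ by at most $1/2$.

By Lemma~\ref{curve}, each $\widehat\Sigma_{g_k}$ contains a point with $z_1=0$. These points form a bounded sequence, and any limit point lies in $\widehat\Sigma_g$. Hence $\Sigma_g$ is not polynomially convex.

Finally, let $\sigma=(\sigma_1,\sigma_2,\sigma_3):D\to\widehat\Sigma_g$ be holomorphic. We show that $\sigma$ is constant.

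Suppose first that $\sigma_1$ is not constant. Composing $\sigma$ with a local inverse of $\sigma_1$ gives a continuous section of $z_1:\widehat\Sigma_g\to\overline D$ over some $\overline{\Delta_k}$. By \eqref{final}, the section lies in $U_k$. By (b), the function $h_k+\xi_k$, evaluated along the section over $\partial\Delta_k$, has no zeros and has winding number one. But by \eqref{recursion} it is the square of the continuous function $T_{m_{k-1}}(\xi_{k-1}/\delta_{k-1})$, which is impossible. So $\sigma_1$ is a constant $a$.

If $|a|<1$, then $\sigma(D)\subset U_k$ for all large $k$, and (a) shows that $\sigma$ is constant.

If $|a|=1$, consider a point of $\widehat\Sigma_g$ with $z_1=a$ and a representing probability measure for it on $\Sigma_g$. The measure is carried by the circle $\Sigma_g\cap\{z_1=a\}$. There $z_3/a$ is real, so it is constant on the support of the measure. Since $g(a,w)/a$ is a nonconstant real-analytic function of $w\in\T$, the support is finite. Finite sets are polynomially convex, so the point lies in $\Sigma_g$. Thus $\sigma$ maps into the totally real torus $\Sigma_g$ and is constant. This proves Theorem~\ref{torus}.

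\end{document}
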